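\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{\bf When does an irreducible cyclic code have two weights?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schmidt--White conjecture predicts that, apart from eleven sporadic examples, an irreducible cyclic code with two nonzero weights is semiprimitive. For an $[n,k]_q$ code put $r=q^k$ and $u=\gcd(\frac{r-1}{n},\frac{r-1}{q-1})$. It is shown that a sporadic code with $r\ge r_0$ satisfies $u\le r^{1/(\log\log r)^c}$, where $c>0$ and $r_0$ are effective absolute constants. Thus, for every $\varepsilon>0$ and in all characteristics at once, the conjecture holds for $u\ge r^{\varepsilon}$ with at most finitely many exceptions. Equivalently, the cyclotomic strongly regular graphs of order $r$ and valency at most $r^{1-\varepsilon}$ are classified up to a finite set. A lower bound on $u$ for sporadic codes is also given.
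\end{abstract}

\section{Introduction}
In \cite{SLNS} Shi, Li, Neri and Sol\'e asked how many nonzero weights a cyclic code can have. For an irreducible $[n,k]_q$ code they bounded this number by
$$u=\gcd\Big(\frac{r-1}{n},\frac{r-1}{q-1}\Big),\qquad r=q^k.$$
Sharper bounds, which count orbits of automorphism groups, were obtained in \cite{CZ,CFL}. The present paper deals with the converse problem: how far can the number of weights fall below $u$?

The one-weight codes are those with $u=1$, so the first real case is that of two weights. It occurs for the semiprimitive codes, where $-1$ is a power of the characteristic $p$ modulo $u$. In 2002 Schmidt and White \cite{SW} listed eleven further examples and conjectured that there are no others; see \cite{V1} for the formulation over any alphabet, and \cite{MWX} for a survey. They treated, under the generalized Riemann hypothesis, the case where $p$ generates a subgroup of index two of $(\Z/u\Z)^*$. Aubry and Langevin \cite{AL1,AL2} obtained unconditional results in that case for prime $u$. The conjecture is also known in dimension two \cite{V2}, and for the non-standard codes studied in \cite{FHLX}.

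We prove that every sporadic code with $r\ge r_0$ satisfies
$$u\le r^{1/(\log\log r)^c},$$
with absolute constants $c>0$ and $r_0$. No assumption is made on $p$, on the factorization of $u$, or on the dimension. For instance, only finitely many binary irreducible two-weight codes with $n\le 2^{(1-\varepsilon)k}$ fail to be semiprimitive. In this range $p$ generates a subgroup of logarithmic size in $(\Z/u\Z)^*$, and the evaluations of Gauss sums of small index are of no help. We do not prove the whole conjecture. The range of $u$ that remains open is described in Section 6.

The proof starts from the criterion of \cite{SW}. Two weights force the base $p$ digits of every fraction $a/u$ to be balanced over a period, up to an error $e<\log_pu$. Now about $\log_pu$ consecutive digits can be prescribed at will, so the other digits must compensate for them. By choosing the prescribed digits at random, we show that this requires a congruence modulo a large divisor of $u$ between few powers of $p$. We then show that such a congruence is incompatible with the arithmetic form of $u$. Several ingredients have antecedents: the random digits form a Riesz product, resultants are used to control relations in small multiplicative groups in \cite{KS}, the reduction of sparse polynomials to bounded degree is in the spirit of \cite{FGS}, and complex conjugation is used to count torsion points in \cite{BS}.

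Section 2 fixes the notation, and Section 3 derives necessary conditions for two weights. Section 4 contains the main result, the upper bound on $u$. Section 5 gives a lower bound, and Section 6 draws the asymptotic consequences. Section 7 lists open problems.

\section{Definitions and Notation}
We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $\omega(x)=\exp(2\pi\sqrt{-1}\,x)$.

\subsection{Irreducible cyclic codes}
Let $p$ be a prime, $r=p^f$, and let $u$ divide $\frac{r-1}{p-1}$. Denote by $C_u$ the subgroup of index $u$ of $\F_r^*$, and by $\psi$ the canonical additive character of $\F_r$. The {\bf Gaussian periods} of order $u$ are the sums
$$\eta_u(x)=\sum_{y\in C_u}\psi(xy),\qquad x\in\F_r^*.$$
They are integers, and depend only on the coset $xC_u$.

Let $r=q^k$. An irreducible cyclic $[n,k]_q$ code whose check polynomial has period $n$ consists of the words $\mathbf{c}(x)=(\mathrm{Tr}_{r/q}(x\alpha^i))_{0\le i<n}$, $x\in\F_r$, where $\alpha$ has order $n$. Every other irreducible cyclic code is a repetition of such a code, and will be ignored. With $N=\frac{r-1}{n}$ and $u=\gcd(N,\frac{r-1}{q-1})$, we have \cite{DY}
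\begin{equation}\label{weight}
w_H(\mathbf{c}(x))=\frac{q-1}{qN}\big(r-1-u\,\eta_u(x)\big)\qquad(x\ne0).
\end{equation}
So the code has two nonzero weights if and only if $\eta_u$ takes exactly two values. Equivalently, the Cayley graph of $\F_r$ with connection set $C_u$ is strongly regular.

Two such cases are classical. In the {\bf subfield} case $C_u\cup\{0\}$ is a proper subfield of $\F_r$. This does not arise from a code of dimension $k$, since \eqref{weight} would vanish for some $x\neq0$. In the {\bf semiprimitive} case $u>1$ and $-1$ is a power of $p$ modulo $u$. If moreover $u\ge3$, the two periods differ by $\sqrt r$ \cite{BMW}.

\begin{definition}
The triple $(p,f,u)$ is {\bf sporadic} if $\eta_u$ takes exactly two values and we are in neither of these two cases.
\end{definition}

\subsection{Digit sums}
Put $B(x)=1-2\{x\}$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$. Define the odd function
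$$F(a)=\sum_{j=0}^{f-1}B(ap^j/u),\qquad a\in\Z/u\Z.$$
For $0<a<u$, the base $p$ digit sum of $a(r-1)/u$ is $(p-1)(f-F(a))/2$. By {\bf Stickelberger's theorem} \cite[Chap.~11]{BEW}, some nontrivial character of $\F_r^*/C_u$ has a Gauss sum of valuation $(f-F(a))/2$ at a prime above $p$, the valuation of $p$ being $1$.

\subsection{Polynomials}
The {\bf Mahler measure} of $A=c\prod(Y-\alpha_i)$ is $M(A)=|c|\prod\max(1,|\alpha_i|)$. It is multiplicative, and at least $1$ for nonzero $A\in\Z[Y]$. We use the standard bounds \cite[Chap.~1]{BG}
\begin{equation}\label{mahler}
\begin{gathered}
M(A)\le\|A\|_1\le2^{\deg A}M(A),\\
|\mathrm{Res}(A,A')|\le2^{\deg A\deg A'}M(A)^{\deg A'}M(A')^{\deg A}.
\end{gathered}
\end{equation}
{\bf Siegel's lemma} \cite[\S2.9]{BG} states that $D$ homogeneous linear equations in $\Lambda>D$ unknowns, with integer coefficients bounded by $H\ge 1$, have a nonzero integer solution bounded by $(\Lambda H)^{D/(\Lambda-D)}$.

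The {\bf span} $\sigma(A)$ of a nonzero polynomial is the difference between its largest and smallest exponents. If $\sigma(U)>\sigma(V)$ and $\kappa>0$, then on any circle centred at $0$
\begin{equation}\label{circle}
|U(\xi)|=\kappa|V(\xi)|\quad\mbox{has at most $2\sigma(U)$ solutions.}
\end{equation}
Indeed, $|U|^2-\kappa^2|V|^2$ is there a trigonometric polynomial of degree exactly $\sigma(U)$.

\section{Necessary conditions}
We first record that the digits are never perfectly balanced outside the semiprimitive case.

\begin{lemma}\label{mean}
If $-1$ is not a power of $p$ modulo $u$, then
$$\max_aF(a)^2\ge\frac{2f}{\pi^2}\min_\chi|L(1,\chi)|^2>0,$$
where $\chi$ runs over the odd Dirichlet characters modulo $u$.
\end{lemma}
\begin{proof}
Let $\widehat F(x)=\sum_aF(a)\omega(ax/u)$. For $x\not\equiv0$ we have
$$\sum_aB(a/u)\omega(ax/u)=\sqrt{-1}\cot(\pi x/u),$$
and for odd $\chi$ we have $\sum_x\chi(x)\cot(\pi x/u)=\frac{2u}{\pi}L(1,\chi)$. Hence $|\sum_x\chi(x)\widehat F(x)|=\frac{2uf}{\pi}|L(1,\chi)|$ if $\chi$ is odd and $\chi(p)=1$. There are at least $\varphi(u)/(2f)$ such characters. Parseval's identity, on $\Z/u\Z$ and then on $(\Z/u\Z)^*$, gives
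$$\sum_aF(a)^2\ge\frac1{u\varphi(u)}\cdot\frac{\varphi(u)}{2f}\cdot\frac{4u^2f^2}{\pi^2}\min_\chi|L(1,\chi)|^2.$$
The result follows, since $L(1,\chi)\neq0$.
\end{proof}

The next lemma is essentially the criterion of \cite{SW}, in the parameters that we need.

\begin{lemma}\label{param}
Let $(p,f,u)$ be sporadic. The two periods differ by a power $p^\theta$. Put $e=f-2\theta$ and $P=p^e$. Then
\begin{enumerate}
\item[(1)] $e\ge1$, and $|F(a)|\le e$ for all $a$;
\item[(2)] there are integers $m\ge2$ and $w\ge1$ with
$$P=(m-1)w+1,\qquad u=wm^2+m+1,\qquad m\equiv\pm p^\theta\pmod u;$$
\item[(3)] $mP<u\le2P^2$;
\item[(4)] $m$ is not a power of $p$, and $w\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta,\eta'$ be the two periods and $\Delta=\eta-\eta'$. Let $\mathcal D$ be the set of cosets where $\eta_u=\eta$, and $\kappa=|\mathcal D|$. As $p\nmid u$, we may exchange $\eta$ and $\eta'$ so that $p\nmid\kappa$. The periods add up to $-1$, whence $\kappa\Delta\equiv-1\pmod u$.

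The Gauss sum of a nontrivial character $\chi$ of $\F_r^*/C_u$ equals $\Delta\chi(\mathcal D)$, and has modulus $\sqrt r$. Thus $r/\Delta^2=|\chi(\mathcal D)|^2$ is an integer, so that $\Delta=\pm p^\theta$ and $|\chi(\mathcal D)|^2=P$. Stickelberger's theorem gives $F(a)\le e$. Since $F$ is odd, (1) follows with Lemma \ref{mean}.

Parseval's identity gives $\kappa(u-\kappa)=(u-1)P$. Hence $m=(u-1)/\kappa$ is an integer and $u=mP+\kappa$. We have $m\ge2$, as $m=1$ would give $P=1$. Also $\kappa m\equiv-1\pmod u$, so $m\equiv\Delta$. Eliminating $\kappa$ yields $(m-1)u=m^2P-1$. Therefore $m-1$ divides $P-1$, and (2) follows. Part (3) comes from $\kappa\le u/2$ and $m\le P$.

Suppose $m=p^j$. Then $j\mid e$ and $u=(p^{f_0}-1)/(p^j-1)$ with $f_0=e+2j$. As $u>p^{f_0/2}$, the order of $p$ modulo $u$ is $f_0$. The digit sum of $p^j-1$ is $j(p-1)$, so $F(1)=(f/f_0)(f_0-2j)=ef/f_0$. By (1) we get $f=f_0$ and $C_u=\F_{p^j}^*$, which is excluded. Finally, $w=1$ would give $m=P$.
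\end{proof}

\noindent{\bf Example.} The eleven known sporadic triples \cite{SW} have the following parameters.
\begin{center}\small
\begin{tabular}{|c|ccccccccccc|}
\hline
$u$&11&19&35&37&43&67&107&133&163&323&499\\ \hline
$p$&3&5&3&7&11&17&3&5&41&3&5\\
$f$&5&9&12&9&7&33&53&18&81&144&249\\
$e$&1&1&2&1&1&1&3&2&1&4&3\\
$m$&2&2&2&4&2&2&2&4&2&2&2\\
$w$&2&4&8&2&10&16&26&8&40&80&124\\ \hline
\end{tabular}
\end{center}

The following is a form of Turyn's self-conjugacy bound \cite{T}.

\begin{lemma}\label{semi}
Let $(p,f,u)$ be sporadic. If $v\ge3$ divides $u$ and $-1$ is a power of $p$ modulo $v$, then $u/v\ge\sqrt P$.
\end{lemma}
\begin{proof}
Two periods of order $v$ differ by $\sqrt r=p^\theta\sqrt P$. Each is a sum of $u/v$ periods of order $u$, so they differ by at most $p^\theta u/v$.
\end{proof}

\section{Upper bounds}
Fix a sporadic triple, and put
$$K=\lceil f/e\rceil,\qquad L=\log_pu,\qquad\mu=\log_pm.$$
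Thus $e+\mu<L<f\le Ke$ and $K\ge2$.

In this section $C$ is an effectively computable absolute constant, which may change from one occurrence to the next. A number is {\bf moderate} if its absolute value is at most $K^C$, and $O^*(x)$ denotes a moderate multiple of $x$. We say that $P$ is {\bf large} if $P\ge\exp\exp(K^C)$ for a sufficiently big $C$. Our aim is to show that $P$ cannot be large.

The parameter $T$ below is a sufficiently high power of $K$. The exponents hidden in $O^*$ never depend on $T$, but the threshold for $P$ to be large may do so.

\subsection{Change of base}
We replace $p$ by a power $Q$, in such a way that finitely many given powers of $p$ become nearly powers of $Q$.

\begin{lemma}\label{dirichlet}
Let $T\ge4$ be an integer, and let $\mathcal E$ be a set of at most $s$ integers in $[0,f]$. There is an integer $t$ with $f/(2T)^{2s+1}\le t\le f$ such that each $j\in\mathcal E$ can be written
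$$j=a_jt+\rho_j,\qquad a_j,\rho_j\in\Z,\quad a_j\ge0,\quad|\rho_j|\le t/T.$$
\end{lemma}
\begin{proof}
If $f\le(2T)^{2s+1}$, take $t=1$. Otherwise Dirichlet's theorem gives $1\le b\le(2T)^s$ and integers $0\le a_j\le b$ with $|bj/f-a_j|\le1/(2T)$. Take $t=\lceil f/b\rceil\ge2Tb$. Then $|j-a_jt|\le f/(2Tb)+b\le t/T$.
\end{proof}

We apply the lemma with $s$ and $T$ moderate and $f,\theta\in\mathcal E$. Put
$$Q=p^t,\qquad d=a_f,\qquad\lambda=p^{\lfloor t/T\rfloor}.$$
Then $1\le d\le\exp(K^C)$, $a_j\le d$, $dt\le2Ke$, and $\log Q\ge\exp(-K^C)\log P$. So if $P$ is large, $Q^{1/T}$ exceeds any given moderate multiple of $2^{4d^2}$.

For $j\in\mathcal E$ define the monomial $y_j(Y)=p^{\rho_j}Y^{a_j}$. Thus $y_j(Q)=p^j$ and $\lambda y_j\in\Z[Y]$. Let $y=\pm y_\theta$, with the sign chosen so that $y(Q)\equiv m\pmod u$. Finally, let
$$Z=\lambda(y_f-1),\qquad\mbox{so that}\qquad Z(Q)=\lambda(r-1).$$
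The roots of $Z$ are simple and lie on one circle centred at $0$. Each is a root of unity times a rational power of $p$.

Call a nonzero $A\in\Z[Y]$ {\bf small} if $\deg A\le2d$ and its coefficients are at most $Q^{O^*(1/T)}$ in absolute value. By \eqref{mahler}, the second condition is equivalent to $M(A)\le Q^{O^*(1/T)}$. Hence divisors in $\Z[Y]$ of small polynomials are small. Note that $Z$ is small. Greatest common divisors are taken in $\mathbb Q[Y]$, and normalized to be primitive in $\Z[Y]$.

\begin{lemma}\label{small}
Let $P$ be large, and let $A,A'$ be small.
\begin{enumerate}
\item[(1)] We have $A(Q)\ne0$ and $\log_p|A(Q)|=t\deg A+O^*(e/T)$.
\item[(2)] There is an integer $1\le R\le P^{O^*(1/T)}$ such that $R\gcd(A,A')$ lies in the ideal $(A,A')$ of $\Z[Y]$.
\item[(3)] Suppose that $v$ divides both $A(Q)$ and $r-1$. Let $G=\gcd(A,Z)$. Then
$$\gcd(v,G(Q))\ge vP^{-O^*(1/T)}\quad\mbox{and}\quad t\deg G\ge\log_pv-O^*(e/T).$$
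\end{enumerate}
\end{lemma}
\begin{proof}
The roots of $A$ have modulus at most $M(A)\le Q/2$. Therefore
$$(Q/2)^{\deg A}\le|A(Q)|\le M(A)(2Q)^{\deg A},$$
which gives (1) because $t\le Ke$.

For (2), divide $A$ and $A'$ by their gcd. Let $R$ be the absolute value of the resultant of the quotients, or of one of the quotients if both are constant. It is nonzero and lies in the ideal that they generate. By \eqref{mahler}, $R\le Q^{O^*(d/T)}\le P^{O^*(1/T)}$.

For (3), part (2) with $A'=Z$ shows that $v$ divides $RG(Q)$. Now apply (1) to $G$.
\end{proof}

\subsection{The size of $m$}
Let $m_0$ be the largest divisor of $m$ prime to $p$. The next lemma separates sporadic triples from subfields by a definite margin.

\begin{lemma}\label{size}
There is $\delta\in(0,1)$, with $1/\delta$ moderate, such that if $P$ is large then
$$P^\delta\le m_0\le m\le P^{1-\delta}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{param}, $m_0>1$, and $m_0$ lies in the subgroup of $(\Z/u\Z)^*$ generated by $p$ and $-1$. This subgroup has order at most $2f$. The integers $m_0^ip^j$ with $1\le m_0^i,p^j\le\sqrt u$ are distinct modulo $u$. There are more than $L^2/(4\log_pm_0)$ of them. Hence $\log_pm_0>L^2/(8f)\ge e/(8K)$.

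For the upper bound, apply Lemma \ref{dirichlet} to $\mathcal E=\{f,\theta\}$. Suppose that $w\le Q^{1/T}$. Then $A=\lambda^2(wy^2+y+1)$ is small, and $u\mid A(Q)$ by Lemma \ref{param}(2). By Lemma \ref{small}(3), $A$ and $Z$ have a common root $\xi$. The number $z=y(\xi)$ is a root of $wz^2+z+1$, so $|z|^2=1/w$ and $z+\bar z=-1/w$. Moreover $z/|z|$ is a root of unity. Thus
$$z/|z|+\bar z/|z|=-1/\sqrt w$$
is an algebraic integer. This gives $w=1$, contrary to Lemma \ref{param}(4).

Consequently $w>Q^{1/T}\ge P^{1/(2T)^6}$. Since $m\le2P/w$ and $T$ is moderate, the result follows.
\end{proof}

We keep this $\delta$ for the rest of the section. Note that $L\ge(1+\delta)e$.

\subsection{Sparse congruences}
We now show that a power of $p$ is congruent to a short combination of low powers of $p$ only in a trivial way.

\begin{proposition}\label{sparse}
Let $J$ be a moderate positive integer, let $P$ be large, and let $v$ divide $u$ with $u/v\le2^J$. Suppose that
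$$cp^j\equiv S\pmod v,\qquad S=\sum_{i=1}^Jc_ip^{j_i},$$
with integers $1\le c\le J$, $0\le j<f$, $|c_i|\le J$ and $0\le j_i\le(1+\delta/8)e$. Then $S=\pm cp^i$ for some $i\in\Z$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{dirichlet} to $\mathcal E=\{f,\theta,j,j_1,\ldots,j_J\}$. Put
$$\widetilde S=\sum_ic_iy_{j_i},\qquad A=\lambda(cy_j-\widetilde S).$$
Then $\widetilde S(Q)=S$ and $v\mid A(Q)$. We have $\widetilde S\ne0$, since $v\nmid c$. If $A=0$, then $S=cp^j$ and we are done. Otherwise $A$ is small. Let $G=\gcd(A,Z)$ and $D=\deg G$. By Lemma \ref{small}(3), $D\ge1$, and the divisor $u'=\gcd(v,G(Q))$ of $u$ satisfies
\begin{equation}\label{uprime}
u'\ge uP^{-O^*(1/T)}.
\end{equation}

Suppose that $\widetilde S=\alpha Y^a$ is a monomial. Evaluating $A$ at a root of $G$ shows that the rational number $|\alpha|/c$ is a rational power of $p$. It is therefore an integral power of $p$, and $S=\alpha Q^a$ has the required form. It remains to derive a contradiction when $\sigma(\widetilde S)\ge1$.

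\medskip\noindent\underline{Step 1: $G$ has few roots.} On the circle carrying the roots of $Z$, the modulus $|cy_j|$ is constant, and $|\widetilde S|$ takes this value at each root of $G$. By \eqref{circle}, $D\le2\deg\widetilde S$. Hence
\begin{equation}\label{few}
Dt\le2(1+\delta/8)e+2t/T\le(2+\delta/2)e.
\end{equation}

\noindent\underline{Step 2: a linear relation.} We look for $U,V\in\Z[Y]$, not both zero, with
$$t\deg U\le L-\delta e/8,\qquad t\deg V\le e-\delta e/8,$$
such that $G$ divides $W=\lambda(U-yV)$. The number $\Lambda$ of unknown coefficients satisfies
$$\Lambda t>L+e-\delta e/4\ge(2+3\delta/4)e.$$
By \eqref{few}, $\Lambda>D$ and $D/(\Lambda-D)\le10/\delta$.

Since $L\le f$ and $\theta+e\le f$, we have $\deg W\le d$. The condition $G\mid W$ means that $(Z/G)W\equiv0\pmod Z$. Reduction modulo $Z$ replaces $Y^d$ by $p^{-\rho_f}$, at most twice in each term. After multiplication by $\lambda^2$, we thus obtain a linear system with integer coefficients bounded by $Q^{O^*(1/T)}$. Its rank is at most $D$, since it depends only on $W$ modulo $G$. Apply Siegel's lemma to a maximal independent set of these equations. As $10/\delta$ is moderate, we obtain a solution in which each of $U,V$ is small or zero.

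\medskip\noindent\underline{Step 3: the relation holds in $\Z$.} We have $u'\mid G(Q)$ and $G(Q)\mid W(Q)$, and $u'$ is prime to $p$. Hence $U(Q)\equiv mV(Q)\pmod{u'}$. By Lemma \ref{small}(1) and $mP<u$, both $|U(Q)|$ and $m|V(Q)|$ are at most $uP^{-\delta/8+O^*(1/T)}$. By \eqref{uprime} this is less than $u'/2$. Therefore
\begin{equation}\label{exact}
U(Q)=mV(Q).
\end{equation}
Small polynomials do not vanish at $Q$, so both $U$ and $V$ are nonzero. Divide them by their gcd. They remain small and still satisfy \eqref{exact}. From now on we only use these two properties, and the fact that $U$ and $V$ are coprime.

\medskip\noindent\underline{Step 4: the degrees of $U$ and $V$.} By \eqref{exact}, $V(Q)$ divides $U(Q)$. By Lemma \ref{small}(2) it thus divides a positive integer $R\le P^{O^*(1/T)}$. Lemma \ref{small}(1) and \eqref{exact} give
$$t\deg V=O^*(e/T),\qquad t\deg U=\mu+O^*(e/T).$$
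Write $U=Y^aU_0$ with $\deg U_0=\sigma(U)$. Since $m_0$ is prime to $Q$, it divides $U_0(Q)$. By Lemma \ref{size},
$$t\sigma(U)\ge\delta e-O^*(e/T).$$
Consequently $\sigma(U)>\sigma(V)$.

\medskip\noindent\underline{Step 5: counting roots again.} The polynomial $\lambda(U-yV)$ is nonzero, because $U$ and $yV$ have different spans. It is small, and by \eqref{exact} its value at $Q$ is divisible by $u$. By Lemma \ref{small}(3), it has $\nu$ roots in common with $Z$, where $t\nu\ge L-O^*(e/T)$. At these roots $|U|=|y||V|$, and $|y|$ is constant on their circle. So \eqref{circle} gives $\nu\le2\deg U$. Altogether,
$$e+\mu<L\le2\mu+O^*(e/T).$$
This contradicts the bound $\mu\le(1-\delta)e$ of Lemma \ref{size}.
\end{proof}

\subsection{Biased digits}
It remains to construct a fraction whose digits violate Lemma \ref{param}(1).

\begin{proposition}\label{bias}
Every sporadic triple satisfies $P<\exp\exp(K^C)$.
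\end{proposition}
\begin{proof}
Suppose that $P$ is large, and put $\beta=\delta/(200K)$. The Erd\H{o}s--Tur\'an inequality \cite[Chap.~1]{Mo} bounds the discrepancy of a random variable $z$ modulo $1$ by a constant times $1/H+\sum_{c\le H}|\E\,\omega(cz)|/c$. So there is a moderate integer $H$ such that
\begin{equation}\label{ET}
|\E\,\omega(cz)|\le1/H\ \mbox{ for all }1\le c\le H\quad\Longrightarrow\quad\E\{z\}\le\tfrac12+\beta.
\end{equation}
Fix a moderate integer $J$ exceeding $H/\beta+1$, $4\log(2H)/\beta+1$ and $(\log_2K+2)\log_2H$.

\medskip\noindent\underline{Step 1: the modulus.} Start with $v=u$. As long as there is $c\le H$ such that $p$ has smaller order modulo $v/\gcd(v,c)$ than modulo $v$, replace $v$ by $v/\gcd(v,c)$. Each step at least halves the order. After $\lceil\log_2K\rceil+1$ steps the order would be at most $e/2$, giving $v<\sqrt P$, whereas $v\ge u/2^J>\sqrt P$. So the process stops earlier, and $u/v\le2^J$.

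Let $g$ be the order of $p$ modulo $v$. It divides $f$, and it is also the order of $p$ modulo $v/\gcd(v,c)$ for all $c\le H$. Lemma \ref{param}(1), applied to $au/v$, gives
\begin{equation}\label{bound}
\sum_{j=0}^{g-1}B(ap^j/v)\le e\qquad\mbox{for all }a.
\end{equation}
Put $\ell=\lfloor(1+\delta/8)e\rfloor$. Since $u\ge P^{1+\delta}$, we have $v/p^\ell\ge P^{\delta/2}$. In particular $g>\ell$.

\medskip\noindent\underline{Step 2: a random fraction.} Let $z_1,\ldots,z_\ell$ be independent digits. With probability $1-\beta$ a digit is uniform on $\{0,\ldots,\lceil\beta p\rceil-1\}$, and with probability $\beta$ it is uniform on $\{0,\ldots,p-1\}$. Let $a'$ be independent of them, and uniform on $\{1,\ldots,\lfloor\beta v/p^\ell\rfloor\}$. Put
$$x=\sum_{i=1}^\ell z_ip^{-i},\qquad a=\lceil vx\rceil+a'.$$
Then $0<a<v$ and $0<a/v-x\le2\beta p^{-\ell}$.

We have $\E z_i\le2\beta(p-1)$. For $0\le j\le\ell$ this gives $\E\{p^jx\}\le2\beta$. As $\{ap^j/v\}\le\{p^jx\}+2\beta$, we obtain
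\begin{equation}\label{window}
\E B(ap^j/v)\ge1-8\beta\qquad(0\le j\le\ell).
\end{equation}

\noindent\underline{Step 3: large Fourier coefficients are sparse.} Let $h$ be an integer with $0<|h|\le v/2$ and $|\E\,\omega(ha/v)|>1/H$. We claim that
\begin{equation}\label{hsize}
|h|\le Hp^\ell/\beta,
\end{equation}
and that $h$ is a sum of at most $J$ terms $c'p^i$ with $|c'|\le J$ and $0\le i\le\ell$.

Summing a geometric series gives $|\E\,\omega(ha'/v)|\le p^\ell/(\beta|h|)$, which proves \eqref{hsize}. Hence $2\pi|h|/v\le1/(2H)$, and replacing $\lceil vx\rceil$ by $vx$ yields
\begin{equation}\label{riesz}
\prod_{i=1}^\ell|\phi(h/p^i)|=|\E\,\omega(hx)|>\frac1{2H},\qquad\mbox{where }\phi(\tau)=\E\,\omega(z_1\tau).
\end{equation}
Both components of the law of $z_1$ are uniform on intervals of at least $\beta p$ integers. Therefore
\begin{equation}\label{phi1}
|\phi(\tau)|\le\frac1{2\beta p\|\tau\|}.
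\end{equation}
Moreover, if $p\|\tau\|\ge\frac12$, then
\begin{equation}\label{phi2}
|\phi(\tau)|\le1-\beta+\frac{\beta}{p\sin(\pi/2p)}\le1-\frac\beta4.
\end{equation}

Let $h_i$ be a residue of $h$ modulo $p^i$ of least absolute value, so that $h_0=0$. Write $h_i-h_{i-1}=b_ip^{i-1}$. Then $b_i\in\Z$ and
$$|b_i|\le p\|h/p^i\|+\tfrac12.$$
By \eqref{riesz} and \eqref{phi1}, $|b_i|\le H/\beta+\frac12$ for $1\le i\le\ell$. If $b_i\neq0$, then \eqref{phi2} applies to $\tau=h/p^i$. So at most $4\log(2H)/\beta$ of $b_1,\ldots,b_\ell$ are nonzero. Finally $h-h_\ell=bp^\ell$ with $|b|\le H/\beta+\frac12$, by \eqref{hsize}. The expansion $h=bp^\ell+\sum_{i=1}^\ell b_ip^{i-1}$ proves the claim.

\medskip\noindent\underline{Step 4: the other digits.} Call an index $j$ with $\ell<j<g$ bad if $|\E\,\omega(cap^j/v)|>1/H$ for some $1\le c\le H$. If $j$ is not bad, \eqref{ET} gives
\begin{equation}\label{outside}
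\E B(ap^j/v)\ge-2\beta.
\end{equation}
Let $j$ be bad, and let $h$ be a residue of $cp^j$ modulo $v$ of least absolute value. It is nonzero, as $v\nmid c$. By Step 3 and Proposition \ref{sparse}, $h=\pm cp^i$ for some $i\in\Z$. Thus
$$p^j\equiv\pm p^i\pmod{v'},\qquad v'=v/\gcd(v,c).$$
Since $u/v'\le2^JH<\sqrt P$, Lemma \ref{semi} excludes the minus sign. By Step 1 we get $j\equiv i\pmod g$, and so $i\notin[0,\ell]$.

On the other hand $1\le cp^i\le Hp^\ell/\beta$, whence $-\log_pH\le i\le\ell+\log_p(H/\beta)$. The number of bad indices is therefore at most
$$\log_p(H^2/\beta)=e\,\frac{\log(H^2/\beta)}{\log P}\le\beta e.$$

\noindent\underline{Step 5: conclusion.} Take expectations in \eqref{bound}. Use \eqref{window}, \eqref{outside}, and $B\ge-1$ at the bad indices. Since $\ell+1>(1+\delta/8)e$ and $g\le Ke$, we find
$$e\ge(\ell+1)(1-8\beta)-2\beta Ke-\beta e\ge\Big(1+\frac\delta8-19K\beta\Big)e>e,$$
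a contradiction.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{main}
There are effectively computable absolute constants $c>0$ and $r_0$ such that every sporadic triple with $r=p^f\ge r_0$ satisfies
$$u\le r^{1/(\log\log r)^c}.$$
\end{theorem}
\begin{proof}
We have $\log r\le K\log P$. So Proposition \ref{bias} gives $\log\log r\le K^C$ for an absolute constant $C$. Next, $u\le2P^2\le P^3$ and $e<f/(K-1)\le2f/K$. Therefore
$$\log u\le\frac{6\log r}{K}\le\frac{6\log r}{(\log\log r)^{1/C}}.$$
Take $c=1/(2C)$.
\end{proof}

\section{Lower bounds}
At the other end of the range a second moment suffices. The inversion of $B$ used below goes back to Davenport \cite{Da}. All implied constants in this section are absolute.

\begin{theorem}\label{lower}
Every sporadic triple satisfies $\log r\ll(\log u\,\log\log u)^2$. The implied constant is not effective.
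\end{theorem}
\begin{proof}
Recall that $p\le p^e<u$, that $u\ge11$, and that $f\ge3$, by Lemma \ref{param}.

Suppose first that $u\le f^7$. Siegel's theorem and its analogue for complex characters \cite[Chap.~11]{MV} give $|L(1,\chi)|\gg u^{-1/28}$ for all odd $\chi$ modulo $u$. By Lemma \ref{mean}, $e^2\gg\sqrt f$. As $e\le7\log_2f$, this bounds $f$, hence $u$ and $p$.

Suppose now that $u>f^7$. Let $X=f^4$, write $\mathbf m$ for the M\"obius function, and put
$$E(x)=\sum_{i\le X}\frac{\mathbf m(i)}{i}B(ix)-\frac2\pi\sin2\pi x.$$
Since $B(x)=\frac2\pi\sum_{j\ge1}j^{-1}\sin2\pi jx$, the $j$-th sine coefficient of $E$ vanishes for $j\le X$. For $j>X$ it is $O(j^{-3/4})$, by the divisor bound. Thus $\int_0^1E^2\ll X^{-1/2}$. The total variation of $E^2$ is $O(X\log X)$, so
$$\frac1u\sum_{a\bmod u}E(a/u)^2\ll X^{-1/2}+\frac{X\log X}{u}\ll f^{-2}.$$
Consider the identity
$$\frac2\pi\sum_{j<f}\sin\frac{2\pi ap^j}{u}=\sum_{i\le X}\frac{\mathbf m(i)}{i}F(ia)-\sum_{j<f}E(ap^j/u),$$
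and take the root mean square over $a$. No two powers of $p$ are opposite modulo $u$, so the left side contributes at least $\frac2\pi\sqrt{f/2}$. The right side contributes $O(e\log f)$, by Lemma \ref{param}(1). Hence $f\ll(e\log2e)^2$. The result follows from $\log r=f\log p$ and $e\log p<\log u$.
\end{proof}

\section{Asymptotics}
We translate the two theorems back into the language of codes and graphs.

\begin{corollary}
Let $\varepsilon>0$. Over all finite fields together, only finitely many irreducible cyclic $[n,k]_q$ codes with $u\ge q^{\varepsilon k}$ have exactly two nonzero weights without being semiprimitive. This applies in particular to all codes with $n\le q^{(1-\varepsilon)k-1}$. The size $q^k$ of an exception is effectively bounded in terms of $\varepsilon$.
\end{corollary}
\begin{proof}
Such a code gives a sporadic triple, and Theorem \ref{main} bounds $r$. For the second statement, note that $u\ge\frac{r-1}{(q-1)n}\ge r^\varepsilon$.
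\end{proof}

\begin{corollary}
Let $\varepsilon>0$. With finitely many exceptions, a strongly regular Cayley graph on $\F_r$, whose connection set is a multiplicative subgroup of order at most $r^{1-\varepsilon}$ containing $\F_p^*$, is of subfield or semiprimitive type.
\end{corollary}
\begin{proof}
The index $u$ of the subgroup is at least $r^{\varepsilon}/2$. Apply Theorem \ref{main}.
\end{proof}

Combining Theorems \ref{main} and \ref{lower}, all but finitely many sporadic triples satisfy
\begin{equation}\label{range}
c'\,\frac{\sqrt{\log r}}{\log\log r}\le\log u\le\frac{\log r}{(\log\log r)^c},
\end{equation}
for absolute constants $c,c'>0$.

\section{Conclusion and open problems}
We have shown that the Schmidt--White classification is correct, up to finitely many codes, whenever $u$ is at least a fixed power of the size of the code. The result is effective, and uniform in the characteristic.

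The main open problem is the range \eqref{range}. The method stops there because Lemma \ref{dirichlet} produces polynomials whose degree is exponential in a power of $K$. A proof of Lemma \ref{size} and Proposition \ref{sparse} for larger $K$ would extend the result. The constant $r_0$ is also far beyond the reach of computation, so we cannot say that the exceptions in our range are among the eleven known ones. Finally, it would be interesting to treat three weights. The periods then need not be in arithmetic progression, and Lemma \ref{param} has no direct analogue.

\end{document}
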